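# Many Firms Against an Amazon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study data sharing among $n$ firms that compete to predict a consumer's taste, both with one another and with a fully informed Amazon. Gradwohl and Tennenholtz introduced this model, analyzed two firms, and left the case of many firms open. When the firms' pooled data identify the consumer, we show that the best scheme they will join and obey earns exactly $\min\{n/(n+1),\,1-\max_i v_i\}$, where $v_i$ is firm $i$'s outside option. It is a threshold rule, computable in polynomial time. For arbitrary data, we show that the firms can always earn a $1/n$ fraction of the first-best profit. This fraction is tight for every $n$, and it is NP-hard to approximate the profit of the best scheme within a better factor.

## 1 Introduction

Small firms that face a data-rich giant have a reason to pool what they know. They also have a reason to hold back, since data handed to a partner is data handed to a rival. A trusted intermediary can ease this tension by collecting everyone's data and passing on only part of it. The intermediary is constrained in two ways: each firm must want to join, and each must want to follow the advice she receives. How much can the firms earn under these constraints?

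Gradwohl and Tennenholtz [GT] pose this question in a market where each firm offers one good to a consumer, who buys from a random firm among those offering the good he wants. An Amazon always offers that good. For two firms whose joint data identify the consumer, they find an optimal scheme. It fully informs the firm with the better outside option, and randomizes between telling her rival everything and telling her nothing. For more firms, they determine only when full sharing is optimal.

The following example shows why a third firm changes the problem. There are two goods, equally likely to be wanted. Firm 1 knows which is wanted, and firms 2 and 3 know nothing. Without sharing, firm 1 earns $1/3$ if her rivals offer different goods, and $17/48$ in the remaining equilibrium, where they randomize independently.

Now suppose that the intermediary recommends the right good to both rivals with probability $4/7$, and otherwise recommends the wrong good to both. A rival who obeys earns $\frac47\cdot\frac14=\frac17$. One who disobeys earns $\frac37\cdot\frac13=\frac17$, so obeying is an equilibrium. Firm 1 earns $\frac47\cdot\frac14+\frac37\cdot\frac12=\frac5{14}$, which exceeds $\frac{17}{48}$.

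Thus the leading firm can gain when her rivals receive data, because each rival then deters the other. Once we add information for one firm, we must track its effect on the incentives of all the others. Nevertheless, the total profit in the example is $1-5/14$, which is what the two-firm formula predicts for an outside option of $5/14$. We show that this is true in general.

### 1.1 Contribution

In Section 3 we solve the problem for any number of firms with jointly complete information. We give a polynomial-time test for the existence of a scheme that firms will join and obey (Theorem 1). Whenever one exists, the optimal total profit is
$$\min\Big\{\frac n{n+1},\ 1-\max_i v_i\Big\},$$
however the data are divided among the firms (Theorem 2). It is attained by a rule that compares a single random number with one threshold per firm (Theorem 3).

In Section 4 we allow arbitrary information. Whenever an acceptable scheme exists, there is one under which the firms together earn at least what a single firm holding all their data would earn against the Amazon (Theorem 4). This yields a $1/n$ fraction of the first-best profit, which we show is tight. More generally, we find the tight fraction for every bound on the ratio between the second and first most likely goods (Theorem 5). The loss is not only due to the choice of benchmark: it is NP-hard to approximate the profit of the best acceptable scheme within a factor $(1-\varepsilon)n$ (Theorem 6).

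These results also correct the factor $3/4$ stated for two firms in [GT, Theorem 7]. Under the hypotheses of that theorem the tight factor is $3/5$, and without them it is $1/2$. All theorem numbers for [GT] refer to the arXiv version.

### 1.2 Related Literature

Our paper is closest to [GT]. Theorems 1–3 below extend their Theorems 3–5 from two firms to any number. For many firms and no Amazon, their Theorem 10 improves on an equilibrium by revealing the right good when all firms would have missed it. Our Lemma 2 also starts from an equilibrium and only adds correct offers. With an Amazon these additions hurt other firms, and we balance them by a fixed-point argument.

Other work studies sharing between competitors in different markets. Gradwohl and Tennenholtz [GT22] consider price competition. Colin-Mourre, Garrido-Lucero, and Loiseau [CGL] consider many firms whose profits depend on the sizes of their training sets, and show that a contract is Pareto optimal exactly when some firm receives all the data. That conclusion resembles the second part of Theorem 2, but their firms take no action after sharing, so there are no obedience constraints.

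Our schemes are Bayesian solutions in the sense of Forges [F], a form of Bayes correlated equilibrium [BM]. Zhou, Nguyen, and Xu [ZNX] compute optimal signals in singleton congestion games with a constant number of resources, and the linear program in Section 3.1 uses their idea of recording only marginals and congestion levels. Fujii [Fu] bounds the prices of anarchy and stability of mediated equilibria under submodular welfare, without participation constraints. Two further tools are standard: Lemma 3 uses the uncrossing argument for submodular functions [L], and Lemma 4 sums deviation inequalities in the manner of smoothness proofs [R].

## 2 Model and Preliminaries

We use the model of [GT] with players $[n]=\{1,\dots,n\}$, where $n\ge2$, and an Amazon. A consumer's type $\omega$ is drawn from a finite set $\Omega$ according to a full-support prior $\pi$. He wants the good $g_\omega$ from a finite set $G$. Player $i$ has a partition $\Pi_i$ of $\Omega$ and observes the cell $P_i(\omega)$ containing $\omega$. The *segment* of $\omega$ is $S(\omega)=\bigcap_iP_i(\omega)$. Information is *jointly complete* if all segments are singletons.

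The players simultaneously offer one good each, and the Amazon offers $g_\omega$. The *winner set* $A\subseteq[n]$ consists of the players who offer $g_\omega$. The Amazon and each winner receive $1/(|A|+1)$, and the other players receive $0$. Writing $u_0$ for the Amazon's expected utility and $u_i$ for player $i$'s, we have
$$u_0+\sum_{i\in[n]}u_i=1,\qquad u_i\le u_0. \tag{1}$$
Moreover, $u_i=u_0$ if and only if $i\in A$ with probability one. The *welfare* is $W=\sum_{i\in[n]}u_i$.

A *mediator* observes the segment, draws a profile $(a_1,\dots,a_n)\in G^n$, and privately recommends $a_i$ to player $i$. It is *incentive compatible* (IC) if obeying is a Bayesian Nash equilibrium. That is, for every $i$, every $P\in\Pi_i$, and all goods $h,g$, player $i$ does not gain by offering $g$ whenever her cell is $P$ and she is told $h$. These constraints are linear, so a lottery over IC mediators is IC. A vector $u=(u_1,\dots,u_n)$ is *implementable* if it is the utility vector of an IC mediator.

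Each player has a *base value* $v_i$, which she receives if sharing does not take place. A mediator is *individually rational* (IR) if $u\ge v$ coordinatewise. The vector $v$ is *feasible* if an IR, IC mediator exists. In that case $W^*(v)$ denotes the largest welfare of such a mediator, and one that attains it is *optimal*.

We call $v$ a vector of *equilibrium base values* if it is the utility vector of an equilibrium of the game without sharing. Such a vector is implementable, since a mediator can recommend the equilibrium actions.

## 3 Jointly Complete Information

Throughout this section information is jointly complete, so the mediator knows $\omega$.

### 3.1 When does an IR, IC mediator exist?

**Theorem 1.** *Feasibility of $v$ is equivalent to feasibility of a linear program of polynomial size, namely $\mathrm{LP}(v)$ below. The value of this program is $W^*(v)$.*

We first show that the mediator need only decide who wins. Let $A$ be a random subset of $[n]$, jointly distributed with $\omega$. For a player $i$, a cell $P\in\Pi_i$, and a good $g$, define
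$$R_{i,P}(g)=E\left[\frac{\mathbf 1\{\omega\in P,\ g_\omega=g,\ i\in A\}}{|A|+1}\right],\qquad D_{i,P}(g)=E\left[\frac{\mathbf 1\{\omega\in P,\ g_\omega=g\}}{|A\cup\{i\}|+1}\right],$$
and let $U_{i,P}=\sum_gR_{i,P}(g)$. So $U_{i,P}$ is what $i$ earns on $P$, and $D_{i,P}(g)$ is what she would earn there by always offering $g$. Call $A$ *stable* if $D_{i,P}(g)\le U_{i,P}$ for all $i,P,g$.

**Lemma 1.** *A random set $A$ is the winner set of some IC mediator if and only if it is stable.*

**Proof.** Stability is necessary, since a player can ignore her recommendation.

Conversely, let $A$ be stable. The mediator draws $A$ given $\omega$ and recommends $g_\omega$ to its members. To a player $i\notin A$ with cell $P$ it recommends a *decoy* $h\ne g_\omega$, chosen with probability
$$\frac{R(h)}{U-R(g_\omega)},$$
where we omit the subscripts $i,P$. Stability gives
$$E\left[\frac{\mathbf 1\{\omega\in P,\ g_\omega=g,\ i\notin A\}}{|A|+2}\right]=D(g)-R(g)\le U-R(g).$$
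If $U-R(g)=0$, then $i$ always wins when $\omega\in P$ and $g_\omega=g$, so no decoy is needed. The rule is therefore well defined.

On $P$, obeying the recommendation $h$ earns $R(h)$. Replacing it by $g\neq h$ earns something only when $g_\omega=g$ and $h$ is a decoy. If this can happen, the replacement earns
$$\big(D(g)-R(g)\big)\cdot\frac{R(h)}{U-R(g)}\le R(h).$$
Hence the mediator is IC. ∎

The program $\mathrm{LP}(v)$ has variables $y_{\omega,k}$ and $x_{\omega,k,i}$, for $0\le k\le n$. They stand for $\Pr[|A|=k\mid\omega]$ and $\Pr[|A|=k,\ i\in A\mid\omega]$. Abbreviate
$$p_i(\omega)=\sum_k\frac{x_{\omega,k,i}}{k+1},\qquad d_i(\omega)=p_i(\omega)+\sum_k\frac{y_{\omega,k}-x_{\omega,k,i}}{k+2}.$$
The program maximizes $\sum_{i,\omega}\pi(\omega)p_i(\omega)$ subject to
$$\sum_ky_{\omega,k}=1,\qquad 0\le x_{\omega,k,i}\le y_{\omega,k},\qquad \sum_ix_{\omega,k,i}=k\,y_{\omega,k},$$
$$\sum_{\omega\in P:\,g_\omega=g}\pi(\omega)d_i(\omega)\le\sum_{\omega\in P}\pi(\omega)p_i(\omega),\qquad \sum_\omega\pi(\omega)p_i(\omega)\ge v_i,$$
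for all choices of the free indices.

**Proof of Theorem 1.** The vertices of $\{x\in[0,1]^n:\sum_ix_i=k\}$ are the indicator vectors of $k$-element sets. So the first line of constraints holds exactly when the variables come from a random set $A$. The second line says that $A$ is stable and gives each player her base value. Now apply Lemma 1. ∎

### 3.2 The optimal welfare

Although feasibility depends on the players' data, the optimal welfare does not. Let $v_{\max}=\max_iv_i$.

**Theorem 2.** *For every $n$ and every feasible $v$,*
$$W^*(v)=\min\Big\{\frac n{n+1},\ 1-v_{\max}\Big\}.$$
*If $v_{\max}\le1/(n+1)$, then every optimal mediator always recommends $g_\omega$ to all players. Otherwise, every optimal mediator always recommends $g_\omega$ to each player with $v_i=v_{\max}$, and gives her exactly $v_{\max}$.*

The main step is to show that utilities can be raised at will, up to the cap imposed by (1). For $t\in\mathbb R^n_{\ge0}$, let $\lambda(t)$ be the unique solution of
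$$\lambda+\sum_i\min\{t_i,\lambda\}=1.$$
It is unique because the left side is strictly increasing in $\lambda$.

**Lemma 2.** *If $u$ is implementable and $t\ge u$, then $\big(\min\{t_i,\lambda(t)\}\big)_{i\in[n]}$ is implementable.*

**Proof.** Let $A$ be a stable set with utilities $u$, and let $U$ and $D$ be as above. Given numbers $\theta=(\theta_{i,P})$ in $[0,1]$, form $B\supseteq A$ by adding each player $i$ independently with probability $\theta_{i,P_i(\omega)}$. Define
$$\underline U_{i,P}(\theta)=E\left[\frac{\mathbf 1\{\omega\in P,\ i\in A\}}{|B\cup\{i\}|+1}\right],\qquad \overline U_{i,P}(\theta)=E\left[\frac{\mathbf 1\{\omega\in P\}}{|B\cup\{i\}|+1}\right],$$
and let $\overline U_i=\sum_P\overline U_{i,P}$. These functions are continuous. Since $B\cup\{i\}$ does not depend on $i$'s own coin, her utility on $P$ under $B$ is
$$(1-\theta_{i,P})\underline U_{i,P}+\theta_{i,P}\overline U_{i,P}.$$
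Since $B\supseteq A$, we also have $\underline U_{i,P}\le\min\{U_{i,P},\overline U_{i,P}\}$.

Let $K(\theta)$ be the set of parameter vectors $\theta'$ for which the numbers $z_{i,P}=(1-\theta'_{i,P})\underline U_{i,P}(\theta)+\theta'_{i,P}\overline U_{i,P}(\theta)$ satisfy
$$z_{i,P}\ge\min\{U_{i,P},\overline U_{i,P}(\theta)\},\qquad \sum_Pz_{i,P}=\min\{t_i,\overline U_i(\theta)\} \tag{2}$$
for all $i$ and $P$.

The set $K(\theta)$ is nonempty. Indeed, each $z_{i,P}$ can take any value between $\min\{U_{i,P},\overline U_{i,P}\}$ and $\overline U_{i,P}$. The lower endpoints sum to at most $\min\{u_i,\overline U_i\}\le\min\{t_i,\overline U_i\}$, and the upper endpoints sum to $\overline U_i$. The set $K(\theta)$ is also convex, and $K$ has a closed graph. By Kakutani's theorem there is a $\theta\in K(\theta)$. For this $\theta$, the numbers $z_{i,P}$ are the actual utilities under $B$.

We claim that $B$ is stable. Always offering $g$ on $P$ earns at most $\overline U_{i,P}$. Since $B\supseteq A$, it also earns at most $D_{i,P}(g)\le U_{i,P}$. By (2), it therefore earns at most $z_{i,P}$. By Lemma 1, the utility vector $u'$ of $B$ is implementable.

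It remains to identify $u'$. Let $\lambda=E[1/(|B|+1)]$, so that $\lambda\ge\overline U_i$ for every $i$. If $t_i<\overline U_i$, then $u'_i=t_i<\lambda$. If $t_i\ge\overline U_i$, then $u_i'=\overline U_i$. This forces $i\in B$ with probability one, and so $u'_i=\lambda\le t_i$. In both cases $u_i'=\min\{t_i,\lambda\}$, and (1) gives $\lambda=\lambda(t)$. ∎

**Proof of Theorem 2.** Let $\lambda^*=\max\{v_{\max},1/(n+1)\}$. By (1), every IR mediator has $u_0\ge\lambda^*$, and so has welfare at most $1-\lambda^*$.

Now let $u\ge v$ be implementable. Since $u_0\ge\lambda^*$, the continuous function
$$s\mapsto\lambda^*+\sum_i\min\{u_i+s,\lambda^*\}$$
is at most $1$ at $s=0$. For large $s$ it equals $(n+1)\lambda^*\ge1$. Choose $s\ge0$ at which it equals $1$, and let $t_i=u_i+s$, so that $\lambda(t)=\lambda^*$. By Lemma 2, some IC mediator gives each player $\min\{u_i+s,\lambda^*\}\ge v_i$. Its welfare is $1-\lambda^*$.

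Finally, every optimal mediator has $u_0=\lambda^*$. If $\lambda^*=1/(n+1)$, then all players always win. Otherwise, a player with $v_i=v_{\max}$ has $\lambda^*\le u_i\le u_0=\lambda^*$. So she receives exactly $v_{\max}$ and always wins. ∎

For equilibrium base values we obtain the entire set of attainable utilities.

**Corollary 1.** *Let $v$ be a vector of equilibrium base values. A vector $t\ge v$ is implementable if and only if $\max_it_i+\sum_it_i\le1$. In particular, sharing can make every player strictly better off, unless some player's own data always determine $g_\omega$.*

**Proof.** Necessity is (1). If the inequality holds, then $\lambda(t)=1-\sum_it_i\ge\max_it_i$, and Lemma 2 implements $t$. If no player's data always determine $g_\omega$, then no player always wins in the equilibrium. The inequality is then strict at $v$, so all coordinates can be increased. ∎

### 3.3 An optimal mediator

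Fix an optimal solution of $\mathrm{LP}(v)$, and let $p_0(\omega)=1-\sum_{i\in[n]}p_i(\omega)$. Note that $R_{i,P}(h)=\sum_{\omega\in P:\,g_\omega=h}\pi(\omega)p_i(\omega)$.

> **Mediator 1** (jointly complete information). On type $\omega$:
> 1. For each player $i$, set $q_i(\omega)=\sum_{j=0}^n\min\{p_i(\omega),p_j(\omega)\}$.
> 2. Draw a single $\gamma\in[0,1)$ uniformly at random.
> 3. Recommend $g_\omega$ to each player $i$ with $\gamma<q_i(\omega)$.
> 4. Recommend to each remaining player $i$ a good $h\ne g_\omega$, with probability proportional to $R_{i,P_i(\omega)}(h)$.

**Theorem 3.** *For every feasible $v$, Mediator 1 is IR, IC, and optimal. It can be computed in polynomial time.*

The reason is that nested winner sets provide the strongest deterrence, against all players at once.

**Lemma 3.** *Fix $\omega$. Among all distributions of $A$ that give each player $i$ expected utility $p_i=p_i(\omega)$, the distribution of $\{i:\gamma<q_i(\omega)\}$ minimizes $E[1/(|A\cup\{i\}|+1)]$ for every $i$.*

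**Proof.** Put $\mu(X)=\Pr[A=X]/(|X|+1)$. By (1), the distributions in question correspond to the nonnegative functions $\mu$ with $\sum_X\mu(X)=p_0$ and $\sum_{X\ni j}\mu(X)=p_j$ for all $j\in[n]$. The quantity to be minimized is $\sum_X\mu(X)\psi(X)$, where $\psi(X)=1$ if $i\in X$ and $\psi(X)=1-1/(|X|+2)$ otherwise.

The function $\psi$ satisfies $\psi(X)+\psi(Y)\ge\psi(X\cup Y)+\psi(X\cap Y)$. If $i$ is in both sets, this is an equality. If $i$ is in neither, it follows from concavity of $k\mapsto1-1/(k+2)$. If $i$ is in exactly one, it follows from monotonicity of the same function.

Among the minimizers $\mu$, choose one that maximizes $\sum_X\mu(X)|X|^2$. Suppose that its support contains incomparable sets $X$ and $Y$. Moving a little mass from each of them to $X\cup Y$ and $X\cap Y$ preserves the constraints and minimality, and increases this sum. Hence the support is a chain.

Only one admissible $\mu$ is supported on a chain: $\mu(X)$ is the length of $\{s\in[0,p_0]:X=\{j\in[n]:p_j>s\}\}$. Under it,
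$$\Pr[i\in A]=\int_0^{p_i}\big(1+|\{j\in[n]:p_j>s\}|\big)\,ds=q_i(\omega).$$
A distribution supported on a chain is determined by these probabilities, so it is the distribution of $\{i:\gamma<q_i(\omega)\}$. ∎

**Proof of Theorem 3.** The solution of $\mathrm{LP}(v)$ comes from a stable set. By Lemma 3, replacing this set by the threshold set leaves every $R_{i,P}(g)$ unchanged and does not increase any $D_{i,P}(g)$. So the threshold set is stable and gives the same utilities. Steps 3 and 4 are the mediator of Lemma 1 for this set. The only computation required is solving $\mathrm{LP}(v)$. ∎

## 4 No Jointly Complete Information

We now allow arbitrary partitions. For a segment $S$, let $g_S^1$ be a most likely good. Let $\phi_S^1\ge\phi_S^2$ be the conditional probabilities of the two most likely goods, and let $\phi=\sum_S\Pr[S]\,\phi_S^1$. A single firm that held all the data and faced only the Amazon would earn $\phi/2$. As in [GT], let $\mathrm{OPT}$ be the largest welfare of any mediator, whether or not it is IR or IC.

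### 4.1 An approximately optimal mediator

For a nonempty set $T\subseteq[n]$, consider the game in which the members of $T$ learn the segment and the other players learn only their own cells. Fix an equilibrium $s^T$ of this finite game.

> **Mediator 2** (disclosure to $T$). Recommend to each player her action under $s^T$.

This mediator is IC. A member of $T$ is told a best response given the segment, and any other player learns nothing about the type or about her rivals' actions. Let $u^T$ be its utility vector.

**Theorem 4.** *For every $n$, every information structure, and every feasible $v$, we have $W^*(v)\ge\phi/2$. Moreover, if an IC mediator has welfare below $\phi/2$, then some lottery over disclosure mediators has welfare at least $\phi/2$ and is strictly better for every player.*

We first compare the mediators under an arbitrary weighting of the players.

**Lemma 4.** *Let $u$ be implementable, let $w\in[0,1]^n$ have $\max_iw_i=1$, and let $T=\{i:w_i\ge1/2\}$. Then*
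$$\sum_iw_iu_i^T\ \ge\ \frac\phi2-\sum_i(1-w_i)u_i.$$

**Proof.** Let $\mathcal M$ implement $u$, and run $\mathcal M$ and $s^T$ independently given $\omega$. Let $A$ and $B$ be the sets of winners *outside* $T$ under $\mathcal M$ and $s^T$, respectively. Write $\tau=|T|$, and let $\chi$ be the indicator of the event $g_\omega=g^1_{S(\omega)}$, so that $E[\chi]=\phi$. For $j\notin T$ put $\xi_j=1/2-w_j\in(0,1/2]$, and put $\xi(B)=\sum_{j\in B}\xi_j$.

Under $s^T$, a member $i$ of $T$ could always offer $g_S^1$. Hence $u_i^T\ge E[\chi/(\tau+|B|+1)]$. A player $j\notin T$ has $u_j^T\ge E[\chi\mathbf 1\{j\in B\}/(\tau+|B|+1)]$. Since $\sum_{i\in T}w_i\ge(\tau+1)/2$,
$$\sum_iw_iu_i^T\ge E\left[\chi\cdot\frac{(\tau+1)/2+|B|/2-\xi(B)}{\tau+|B|+1}\right]\ge\frac\phi2-E\left[\frac{\xi(B)}{\tau+|B|+1}\right]. \tag{3}$$

Under $\mathcal M$, a player $j\notin T$ could ignore her recommendation and play $s_j^T$. Hence $u_j\ge E[\mathbf 1\{j\in B\}/(\tau+|A|+2)]$. We also have $u_j\ge E[\mathbf 1\{j\in A\}/(\tau+|A|+1)]$. Since $1-w_j=\xi_j+1/2$,
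$$\sum_i(1-w_i)u_i\ge E\left[\frac{\xi(B)}{\tau+|A|+2}+\frac{|A|/2}{\tau+|A|+1}\right]. \tag{4}$$

If $|B|>|A|$, then the first term inside the expectation in (4) is at least $\xi(B)/(\tau+|B|+1)$. If $|B|\le|A|$, then the second term is, because $\xi(B)\le|B|/2$ and $k/(\tau+k+1)$ is increasing in $k$. Adding (3) and (4) proves the lemma. ∎

**Proof of Theorem 4.** Let $u$ be implementable with welfare $W<\phi/2$, and put $t_i=u_i+(\phi/2-W)/n$. For $w$ and $T$ as in Lemma 4,
$$\sum_iw_it_i\le\sum_iw_iu_i+\frac\phi2-W=\frac\phi2-\sum_i(1-w_i)u_i\le\sum_iw_iu_i^T.$$
By scaling, every nonnegative $w$ has a set $T$ with $w\cdot(u^T-t)\ge0$. By the minimax theorem, some convex combination of the vectors $u^T$ is at least $t$ in every coordinate. The corresponding lottery is IC, improves on $u$ for every player, and has welfare at least $\sum_it_i=\phi/2$. In particular, an optimal mediator cannot have welfare below $\phi/2$. ∎

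### 4.2 The tight approximation factor

For $r\in[0,1]$ define
$$c_n(r)=\max_{1\le k\le n}\Big\{\frac{2k}{k+1}+(n-k)r\Big\}.$$
For $r\ge1/3$ this equals $1+(n-1)r$.

**Theorem 5.** *Fix $n\ge2$ and $r\in[0,1]$. If $\phi_S^2\le r\phi_S^1$ for every segment $S$, then every feasible $v$ satisfies*
$$W^*(v)\ge\frac{\mathrm{OPT}}{c_n(r)}.$$
*The constant cannot be improved, even for equilibrium base values. In particular, with no restriction on the segments the tight factor is $1/n$.*

The proof uses two examples. In describing a market, we say that a good has *weight* $x$ in a segment if the segment contains a type of mass $x$ who wants that good. We do not normalize the masses, and we measure utilities in the same units. Terms written $O(1)$ are bounded as $m\to\infty$, with $n$ and $r$ fixed.

**Example 1** ($r<2/3$). There are segments $F_1,\dots,F_m$, where $m\ge n$. Each has $n$ goods of its own: a *heavy* good of weight $1$ and $n-1$ *light* goods of weight $r$. Player 1 knows the segment, and the others know nothing. Then $\mathrm{OPT}=c_n(r)m/2$.

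Since $r/2<1/3$, it is an equilibrium for player 1 to offer the heavy good of the realized segment while each $j\ge2$ offers the heavy good of $F_j$. This gives $v_1=m/2-(n-1)/6$.

Consider an IC mediator with $u_1\ge v_1$. Call an outcome *bad* unless player 1, and no other player, offers the heavy good of the realized segment. Let $b=\sum_s\Pr[\text{bad}\mid F_s]$. Player 1 earns at most $1/3$ in a bad outcome and $1/2$ otherwise, so $b\le n-1$.

For $j\ge2$, let $b_j=\sum_s\Pr[a_j\text{ is a light good of }F_s\mid F_s]$. Obeying all recommendations of light goods earns her at most $b_jr/2$. Replacing each by the corresponding heavy good earns at least $(b_j-b)/3$. Hence $b_j\le2b/(2-3r)$, and $u_j\le b/2+b_jr/2=O(1)$. So the welfare is at most $m/2+O(1)$.

**Remark.** For two players, [GT, Theorem 7] assumes that $\phi_S^1>\frac32\phi_S^2$ on all segments. It also assumes that $v_1+v_2\le\phi/2$, and that the larger base value is at most what its owner earns by always offering $g^1_S$ against a rival who best responds using only her own data. Its conclusion is welfare at least $\frac34\mathrm{OPT}$.

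Example 1, with $n=2$ and $v_2$ lowered to $0$, meets these hypotheses. Yet $W^*(v)/\mathrm{OPT}$ tends to $1/(1+r)$, which is below $3/4$ for $1/3<r<2/3$. The proof in [GT] uses $\phi_S^2\le\phi_S^1/3$ in the case where the opposite inequality holds. By Theorem 5, the tight factor under these hypotheses is $3/5$.

For $r>2/3$, a player who knows the segment is content with a light good, so Example 1 fails. In the next example a chain of incentive constraints keeps her from ever using that information.

**Example 2** ($r\ge2/3$). Take segments $F_1,\dots,F_m$ with the heavy and light goods of Example 1. For each $j\ge2$, add three goods $f_j,g_j,h_j$ and three segments $X_j,Y_j,Z_j$. The new weights are as follows, where $L=10n$.

| Segment | $f_j$ | $g_j$ | $h_j$ |
|---|---|---|---|
| each $F_s$ | $1/m$ | $0$ | $0$ |
| $X_j$ | $9$ | $5(n+1)$ | $0$ |
| $Y_j$ | $5(n+1)$ | $6$ | $6$ |
| $Z_j$ | $0$ | $(n+1)(L+1)$ | $2L$ |

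Player 1 has the cell $X_j\cup Y_j$ for each $j$. Player $j$ has the two cells $F_1\cup\dots\cup F_m\cup X_j$ and $Y_j\cup Z_j$. Every other cell of every player is a single segment. All segments satisfy $\phi_S^2\le r\phi_S^1$. Let $C$ be the total mass of types who want one of the new goods, and note that $C$ does not depend on $m$.

In each of $X_j,Y_j,Z_j$, the heaviest good is strictly dominant for a player who knows the segment, because its weight divided by $n+1$ exceeds half of every other weight. Such a player offers it under every IC mediator.

Consider the profile in which players who know the segment offer a heaviest good, and the remaining cells are played as follows. Put $\sigma=5(n+1)/n\in(5,7.5]$.

- On $X_j\cup Y_j$, player 1 offers $g_j$ and earns $\sigma+3$. Offering $f_j$ would earn $3+\sigma$, and $h_j$ would earn $2$.
- On her first cell, player $j$ offers $f_j$ and earns $\frac12+\frac92=5$. Offering $g_j$ would earn $5$, and any other good at most $\frac12$.
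- On $Y_j\cup Z_j$, player $j$ offers $h_j$ and earns $3+L$. Offering $g_j$ would earn $2+(L+1)$, and $f_j$ would earn $\sigma$.

This profile is an equilibrium. Let $v$ be its utility vector.

**Lemma 5.** *In Example 2, let $\delta\ge0$. Every IC mediator with $u_1\ge v_1-\delta$ has welfare at most $(1+3\delta)m/2+C$.*

**Proof.** Fix $j$ and omit it from the names of goods and segments. Define
$$y_j=\Pr[(a_1,a_j)\ne(g,h)\mid Y],\qquad x_j=\Pr[(a_1,a_j)\neq(g,f)\mid X],\qquad z_j=\frac1m\sum_s\Pr[a_j\ne f\mid F_s].$$

*Step 1: $\sum_jy_j\le\delta$.* Consider player $j$ on $Y\cup Z$. In $Z$, offering $h$ earns $1$ less than offering $g$. In $Y$, it earns $1$ more if $a_1=g$, and no more otherwise. So obedience to $h$ requires $\Pr[a_j=h\mid Z]\le1-y_j$.

Recommendations other than $g$ and $h$ have total probability at most $y_j$ in $Y$, where they earn at most $\sigma\le8$. In $Z$ they earn nothing, while $g$ earns $L+1$. So their total probability in $Z$ is at most $8y_j/(L+1)$. It follows that
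$$\Pr[a_j=g\mid Z]\ge y_j\cdot\frac{L-7}{L+1}.$$

When $j$ offers $g$ in $Z$, player 1 loses $(L+1)/n$ relative to the equilibrium. Her loss on $Z$ is thus at least $y_j(L-7)/n\ge6y_j$. Her gain on $Y$ is at most $(\sigma-3)y_j\le5y_j$. She cannot gain on $X$ or on any $F_s$. Summing over $j$ completes the step.

*Step 2: $x_j\le3y_j$.* Consider the advantage of $g$ over $f$ for player 1, when she is told $g$ on $X\cup Y$. In $Y$ it is $-(\sigma-3)$ if $a_j=h$, and it is negative otherwise. In $X$ it is $\sigma-3$ if $a_j=f$, and otherwise it is at most the positive number $\sigma-\frac92$. Obedience requires
$$0\le-(1-y_j)(\sigma-3)+(1-x_j)(\sigma-3)+x_j\big(\sigma-\tfrac92\big).$$
Hence $\frac32x_j\le(\sigma-3)y_j\le\frac92y_j$.

*Step 3: $z_j\le x_j$.* Consider the advantage of $f$ over $g$ for player $j$, when she is told $f$ on her first cell. In $X$ she is told $f$ with probability at least $1-x_j$, and the advantage is at most $\frac92-5=-\frac12$. In each $F_s$ the advantage is at most $1/(2m)$. Obedience requires $(1-z_j)/2\ge(1-x_j)/2$.

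From the heavy and light goods, player 1 earns at most $m/2$, and player $j$ earns at most $z_jm/2\le3y_jm/2$. All other goods contribute at most $C$. The bound now follows from Step 1. ∎

**Proof of Theorem 5.** Suppose that $k$ players offer $g_S^1$ in segment $S$. Together they earn $\phi_S^1k/(k+1)$, and each other player earns at most $r\phi_S^1/2$. The resulting bound for $k=0$ is no larger than the one for $k=1$. Hence $\mathrm{OPT}\le c_n(r)\phi/2$, and Theorem 4 gives the inequality.

For tightness, use Example 1 if $r<2/3$. Otherwise use Example 2 and Lemma 5 with $\delta=0$. In both cases $\mathrm{OPT}\ge c_n(r)m/2$ and $W^*(v)\le m/2+O(1)$. Let $m\to\infty$. ∎

### 4.3 Hardness of approximating the optimal welfare

We have shown that $\phi/2\le W^*(v)\le n\phi/2$ for every feasible $v$, and $\phi$ is easy to compute. Unless $\mathrm P=\mathrm{NP}$, no efficient algorithm can narrow this range by a constant factor.

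**Theorem 6.** *Fix $0<\varepsilon<1$. Given a market with $n$ players and a pure equilibrium with utility vector $v$, it is NP-hard to distinguish $W^*(v)\le(1+\varepsilon)\phi/2$ from $W^*(v)\ge(1-\varepsilon)n\phi/2$.*

The idea is to attach to Example 2 a second market, in which player 1 can be compensated for letting the others use the data if and only if a matching exists.

**Proof.** We reduce from three-dimensional matching, which is NP-complete [K]. An instance consists of disjoint sets $I,J,J'$ of equal size and a set $\mathcal T\subseteq I\times J\times J'$. It asks whether some subset of $\mathcal T$ covers every element exactly once.

*The market.* The players are player 1, a *judge*, a *follower*, one player for each triple, and one player for each element of $J\cup J'$. The market has two parts with disjoint goods, and all players know which part they are in. The first part is Example 2 with $r=1$ and these $n$ players.

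The second part uses a small $\eta\in(0,1]$. Its main segment $H$ has the following goods:

- two goods $e$ and $e'$, each of weight $4\eta$;
- a good $x$ of weight $6\eta$ for each $x\in I$;
- for each $y\in J\cup J'$, a good $o_y$ and a good $(\tau,y)$ for every triple $\tau\ni y$, each of weight $9\eta$;
- a good $g^*$ of weight $5(n+1)\eta$.

Three kinds of players have a *menu*. The judge's menu is $\{e\}\cup I$. The menu of the triple $\tau=(x,y,z)$ is $\{x,(\tau,y),(\tau,z)\}$. The menu of the element $y$ consists of $o_y$ and all goods $(\tau,y)$.

Each player with a menu has $5(n+1)$ *anchor* segments. In each of them, every good on her menu has weight $\eta$, and one fresh good has weight $(n+1)\eta$. Finally, there is a segment $Z$ in which $e'$ has weight $2nC$ and $e$ has weight $(n+1)(nC+\eta/2)$.

A player with a menu has one cell consisting of $H$ and her own anchors. The follower has the cell $H\cup Z$. All other cells in this part are single segments.

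As before, the heaviest good is strictly dominant for a player who knows the segment. So every good on a player's menu earns her the same amount from her anchors, namely $5(n+1)\eta/2$. No good off her menu earns more than this in total. Likewise, the follower earns at least $nC$ from $e$ or $e'$, which is more than any other good can earn her.

*Base values.* In the first part, use the equilibrium of Example 2. In the second, element $y$ offers $o_y$, each triple $\tau$ offers one of her goods $(\tau,y)$, the judge offers a good in $I$, and the follower offers $e$. Each player with a menu is alone on a heaviest good of her menu in $H$, and the follower prefers $e$ to $e'$ by $\eta/2$. So this is an equilibrium. Let $v$ be its utility vector.

Let $\beta$ be the total mass of $H$ and the anchors, and let $C'$ be $C$ plus the total mass of the second part. Choose $\eta$ so that $\beta\le\varepsilon/12$, and let $m=\lceil4C'/\varepsilon\rceil$. The market has polynomial size. Moreover, $m\le\phi\le m+C'$, and $v_j\le C'\le m/2$ for all $j\ge2$.

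*If a perfect matching exists.* In the second part, recommend the following profile. Each matched triple offers her good in $I$, and each unmatched triple $\tau$ offers a good $(\tau,y)$. Each element $y$ offers $(\tau,y)$ for the matched triple $\tau\ni y$. The judge offers $e$, and the follower offers $e'$.

In $H$, elements and unmatched triples are alone on goods of weight $9\eta$. A matched triple earns $3\eta$ from any good on her menu, and the judge earns $2\eta$ from any good on hers. The follower earns $nC+2\eta$, whereas $e$ would earn $nC+11\eta/6$. So the profile is an equilibrium. Relative to the base values, player 1 gains $(nC+\eta/2)/n>C$ on $Z$, and her utility on $H$ and the anchors is unchanged.

In the first part, recommend distinct goods of weight $1$ in each $F_s$, and the heaviest good in every other segment. This is an equilibrium in each segment. Player 1 loses at most $C$, and every player earns at least $m/2$. The mediator is thus IR and IC, and
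$$W^*(v)\ge nm/2\ge(1-\varepsilon)n\phi/2.$$

*If no perfect matching exists.* Fix an IR, IC mediator. Consider a good other than $g^*$ that has positive weight in $H$ and no weight in the rest of some player's cell. She is never told this good in $H$, since $g^*$ would be strictly better. So in $H$, the good $(\tau,y)$ can be offered only by $\tau$ and $y$. A good $x\in I$ can be offered only by the judge and by triples containing $x$, and $e$ only by the judge and the follower. Also, obedience between two goods on the same menu involves only $H$, since they earn the same on the anchors.

For a triple $\tau=(x,y,z)$, the good $x$ earns at most $3\eta$ in $H$, while $(\tau,y)$ and $(\tau,z)$ each earn at least $3\eta$. So whenever she is told $x$ in $H$, equality must hold. That is, she is the only player offering $x$, and $y$ and $z$ offer $(\tau,y)$ and $(\tau,z)$. In particular, the triples that offer goods in $I$ are always pairwise disjoint.

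For the judge, each $x\in I$ therefore earns at least $2\eta$ in $H$, while $e$ earns at most $2\eta$. So she can be told $e$ in $H$ only when every $x\in I$ is offered by a triple. Those triples would form a perfect matching. Hence the judge never offers $e$ in $H$.

For the follower, $e$ is then at least as good as $e'$ in $H$, and strictly better in $Z$. So she is never told $e'$ in $Z$. Let $p$ be the probability that she is told a good other than $e$ in $Z$. Recommendations other than $e$ and $e'$ earn her at most $\beta$ in total, so obedience requires $p(nC+\eta/2)\le\beta$. Player 1's gain on $Z$ is $p(nC+\eta/2)/n\le\beta$, and her gain on the rest of the second part is also at most $\beta$.

By IR, player 1 loses at most $2\beta$ in the first part. The mediator restricted to that part is IC, so Lemma 5 gives
$$W^*(v)\le(1+6\beta)\frac m2+C'\le(1+\varepsilon)\frac\phi2.\qquad∎$$

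## 5 Conclusion

When the firms' pooled data identify the consumer, incentive constraints determine whether an agreement is possible but not how much it is worth. Its value depends only on the number of firms and the largest outside option. When the pooled data leave uncertainty, the firms can still earn as much as a single firm holding all their data. In the worst case they can earn essentially no more, and that case is NP-hard to recognize.

Two questions remain. Theorem 4 obtains its lottery from the minimax theorem, and we have not given an efficient algorithm for finding it. In addition, following [GT], we assumed that firms hand over their true data. It would be interesting to know whether the formula of Theorem 2 survives when they can misreport.

## References

[BM] D. Bergemann and S. Morris. Bayes correlated equilibrium and the comparison of information structures in games. *Theoretical Economics* 11(2):487–522, 2016.

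[CGL] M. Colin-Mourre, F. Garrido-Lucero, and P. Loiseau. Pareto-optimal and strategyproof data-sharing between competitors. arXiv:2611.26108, 2026.

[F] F. Forges. Five legitimate definitions of correlated equilibrium in games with incomplete information. *Theory and Decision* 35:277–310, 1993.

[Fu] K. Fujii. The power of mediators: Price of anarchy and stability in Bayesian games with submodular social welfare. arXiv:2506.02655, 2025.

[GT] R. Gradwohl and M. Tennenholtz. Coopetition against an Amazon. arXiv:2005.10038, 2020. Journal version: *Journal of Artificial Intelligence Research* 76:1077–1116, 2023.

[GT22] R. Gradwohl and M. Tennenholtz. Pareto-improving data-sharing. arXiv:2205.11295, 2022.

[K] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 85–103, 1972.

[L] L. Lovász. Submodular functions and convexity. In *Mathematical Programming: The State of the Art*, 235–257, 1983.

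[R] T. Roughgarden. Intrinsic robustness of the price of anarchy. *Journal of the ACM* 62(5), 2015.

[ZNX] C. Zhou, T. H. Nguyen, and H. Xu. Algorithmic information design in multi-player games: Possibility and limits in singleton congestion. arXiv:2109.12445, 2021.
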